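\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{introdef}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

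\begin{document}

\title[Canonical models of log Calabi--Yau pairs]{Canonical models of log Calabi--Yau pairs of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E05, 14J32; Secondary 14E07, 14E30, 14M25.}

\begin{abstract}
We attach to every crepant birational class of log Calabi--Yau pairs a finitely generated ring and a canonical fibration. This reduces the birational classification of such pairs to the case of reduced boundary, and gives a unique canonical model in each class of general type. As applications, we classify general pairs of complexity zero and determine which sets of generalized Bott towers account for all pairs of birational complexity zero, answering a question of Enwright and Figueroa.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\cc$, and all boundaries have rational coefficients.

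A \textit{log Calabi--Yau pair} is a projective log canonical pair $(X,B)$ with $K_X+B\sim_\qq0$. Its \textit{index} is the least $I>0$ with $I(K_X+B)\sim0$. A \textit{model} of $(X,B)$ is a log Calabi--Yau pair together with a crepant birational map to $(X,B)$. The classification problem is to decide when two pairs are models of one another, and to find a best model in each class.

Most work on this problem concerns index one (see \cite{CK16,ACM23,Duc24}). A useful guide has been the \textit{complexity}
\[
c(X,B)=\dim X+\rank{\rm WDiv}_{\rm alg}(X)-|B|,
\]
where $|B|$ denotes the sum of the coefficients. Brown, McKernan, Svaldi and Zong \cite{BMSZ18} prove that $c(X,B)\geq0$, and that $X$ is toric when equality holds. The \textit{birational complexity} is the infimum of the complexities of all models. Mauri and Moraga \cite[Theorem 1.6]{MM24} show that the pairs of index one and birational complexity zero form a single class in each dimension. For arbitrary index, Enwright and Figueroa prove the following. A \textit{generalized Bott tower} is a variety built from a point by repeatedly projectivizing direct sums of line bundles.

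\begin{introthm}[{\cite[Theorems 2 and 3]{EF24}}]\label{thm:EF}
The boundary of a log Calabi--Yau pair of complexity zero is a convex combination of toric boundaries. Every pair of birational complexity zero has a model of complexity zero on a generalized Bott tower.
\end{introthm}

They show that infinitely many towers are required, and ask which ones are needed and whether the tower can be made unique \cite[Example 7.4, Question 7.5]{EF24}.

We study the underlying problem for all log Calabi--Yau pairs, with no hypothesis on the complexity. Our aim is to show that the birational geometry created by fractional coefficients is rigid, and can be separated canonically from the rest. We write $\{B\}=B-\lfloor B\rfloor$.

\begin{introdef}
The \textit{canonical ring} of a log Calabi--Yau pair $(X,B)$ of dimension $n$ is $R(X,B)=\bigoplus_{m\geq0}R_m$, where
\[
R_m=\bigcap_{(Y,B_Y)}H^0\bigl(Y,\lfloor m\{B_Y\}\rfloor\bigr)\subset\cc(X)
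\]
and $(Y,B_Y)$ runs through all models. We set
\[
\kappa(X,B)=\operatorname{trdeg}_\cc R(X,B)-1,\qquad \vol(X,B)=\limsup_{m\to\infty}\frac{\dim R_m}{m^n/n!}.
\]
The class of $(X,B)$ is \textit{of general type} if $\kappa(X,B)=n$. A model $(Y,B_Y)$ is \textit{good} if $\{B_Y\}$ is a semi-ample $\qq$-Cartier divisor whose section ring is $R(X,B)$.
\end{introdef}

On a good model, $\{B_Y\}$ defines a contraction $f\colon Y\to Z=\Proj R(X,B)$, which we call the \textit{canonical fibration}. We write $(F,B_F)$ for its generic fiber, a pair over $\cc(Z)$, and $B_Z$ for its discriminant divisor. Groups of crepant birational self-maps are denoted by $\Bir$. Our main theorem is the following.

\begin{introthm}\label{thm:fibration}
Every log Calabi--Yau pair $(X,B)$ has a good model. In particular, $R(X,B)$ is finitely generated. The canonical fibration has the following properties.
\begin{enumerate}
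\item The boundary $B_F$ is reduced. If $Y'\to Z'$ is any contraction of a model whose generic fiber has reduced boundary, then $\cc(Z)\subset\cc(Z')$.
\item Two pairs $(X,B)$ and $(X',B')$ are crepant birational if and only if there is an isomorphism $(Z,B_Z)\cong(Z',B_{Z'})$ of the bases of their canonical fibrations over which the generic fibers are crepant birational. Every crepant birational map arises in this way.
\item $\Bir(F,B_F)$ is a normal subgroup of finite index in $\Bir(X,B)$.
\end{enumerate}
\end{introthm}

A pair with reduced boundary is a cyclic quasi-\'etale quotient of a pair of index one. So the classification in arbitrary index splits into a biregular problem on the base and an equivariant problem of index one on the fiber.

\begin{introcor}\label{cor:index}
A log Calabi--Yau pair has a model with reduced boundary if and only if $\kappa(X,B)=0$. If its index exceeds a constant depending only on the dimension, then $\Bir(X,B)$ fixes a nonconstant rational function.
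\end{introcor}

At the other extreme the fiber is a point, and the classification is complete. Write $a_E$ for the log discrepancy of a divisor $E$ over $(X,B)$.

\begin{introdef}
A log Calabi--Yau pair $(X,B)$ is a \textit{canonical model} if $\{B\}$ is an ample $\qq$-Cartier divisor and
\begin{equation}\label{eq:can}
\ord_E\{B\}\leq\{1-a_E\}\quad\text{for every divisor $E$ over $X$ with $a_E\leq1$.}
\end{equation}
\end{introdef}

\begin{introthm}\label{thm:gentype}
Every class of general type contains a canonical model, and every crepant birational map between canonical models is an isomorphism. For classes of general type with dimension $n$, index $I$ and volume $v$, the following hold:
\begin{enumerate}
\item $|\Bir(X,B)|\leq c_nI^nv$, where $c_n$ depends only on $n$,
\item the canonical models form a bounded family.
\end{enumerate}
\end{introthm}

Classes of general type are abundant. They include the general complements of large and divisible index of every log canonical log Fano pair with reduced boundary (see Example~\ref{ex:fano}).

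For a klt pair, $R(X,B)$ is the anticanonical ring of a terminal model, and its invariance is a standard consequence of \cite{BCHM10}. A strictly log canonical pair of dimension at least two has no terminal model, since infinitely many exceptional divisors have $a_E\leq1$. A dlt model can give the wrong ring, and even the wrong value of $\kappa$ (see Example~\ref{ex:quartic}). We show that finitely many of these divisors control all the others. The closest earlier ideas are the canonical rings of b-divisors with coefficients less than one in \cite{Chan17}, and the toroidal reduction of b-divisors in \cite[Section 5]{HMX13}.

The existence of good models relies on the recent good minimal model theorem \cite{OAI26a,HJL26}, and the second assertion of Corollary~\ref{cor:index} also relies on the recent index theorem \cite{OAI26b}. Theorems~\ref{thm:torelli} and~\ref{thm:towers} below use neither. We do not classify pairs with reduced boundary, a problem which contains the birational classification of Calabi--Yau manifolds.

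\subsection{Pairs of complexity zero}
For pairs of complexity zero in general position, the generic fiber contributes only its dimension.

\begin{introthm}\label{thm:torelli}
Let $(X,B)$ be a log smooth log Calabi--Yau pair of dimension $n$ and complexity zero, with coefficients in $[0,\frac12)\cup\{1\}$. Then $(X,B)$ is a good model, $(Z,B_Z)$ is a log Calabi--Yau pair of complexity zero, and $(X,B)$ is crepant birational to
\[
(Z,B_Z)\times(\pp^1,0+\infty)^{n-\dim Z}.
\]
Two such pairs of dimension $n$ are crepant birational if and only if their bases $(Z,B_Z)$ are isomorphic.
\end{introthm}

This covers general convex combinations of toric boundaries with weights less than $\frac12$ (see Remark~\ref{rmk:general}). In special position the generic fiber need not be rational (see Example~\ref{ex:hesse}).

\subsection{Generalized Bott towers}
Our last theorem says exactly which towers are needed in Theorem~\ref{thm:EF}. The criterion can be read from their fans.

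\begin{introdef}\label{def:twisted}
A \textit{type} of dimension $n$ is a tuple $\tau=(a_1,\dots,a_k;r_1,\dots,r_l)$ of positive integers with sum $n$, where $k\geq1$, $l\geq0$ and $a_1\geq\dots\geq a_k$. A smooth projective toric $n$-fold is \textit{$(\tau,d)$-twisted} if it has pairwise distinct invariant prime divisors
\[
L_{i,0}\sim\dots\sim L_{i,a_i}\quad(1\leq i\leq k),\qquad D_{j,1}\sim\dots\sim D_{j,r_j}\quad(1\leq j\leq l)
\]
such that the class of $D_{j,1}-d\bigl(\sum_iL_{i,0}+\sum_{i<j}D_{i,1}\bigr)$ is effective for every $j$.
\end{introdef}

\begin{introthm}\label{thm:towers}
Let $\mathcal S$ be a set of $n$-dimensional generalized Bott towers, or more generally of smooth projective toric $n$-folds, taken up to isomorphism. Fix $q\geq3$. The following are equivalent:
\begin{enumerate}
\item every $n$-dimensional log Calabi--Yau pair of birational complexity zero has a model of complexity zero on a member of $\mathcal S$,
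\item the same holds for all such pairs of index $q$,
\item $\mathcal S$ has a $(\tau,d)$-twisted member for every type $\tau$ of dimension $n$ and every $d\geq1$.
\end{enumerate}
Such a set contains all $n$-dimensional products of projective spaces, and any other member can be removed without losing these properties. For $n\geq2$, no such set is minimal.
\end{introthm}

We construct an explicit $(\tau,d)$-twisted tower $Y_{\tau,d}$. One sequence $(Y_{\tau,d})_{d\geq1}$ for each type therefore suffices, and no sequence can be omitted. There are $3$, $7$ and $16$ types in dimensions $2$, $3$ and $4$. A set with the uniqueness property of \cite[Question 7.5]{EF24} would be minimal, so none exists.

\section{Preliminaries}

In this section we fix notation and state the results that we use from the minimal model program and from toric geometry.

\subsection{Log pairs}
Let $(X,B)$ be a log Calabi--Yau pair with $I(K_X+B)\sim0$. There is a rational $I$-canonical form $\omega$ with $\ddiv\omega=-IB$, unique up to a scalar, and
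\[
a_E=1+\tfrac1I\ord_E\omega
\]
for every divisor $E$ over $X$. A birational map is \textit{crepant} if it preserves all log discrepancies. For log Calabi--Yau pairs, this means that it preserves $\omega$ up to a scalar. Hence all models have the same index, and the pushforward of $(X,B)$ by a birational contraction to a normal projective variety is a model.

We write $\mathcal V$ for the set of divisors $E$ over $X$ with $a_E\leq1$, and $\theta(E)=\{1-a_E\}$. A prime divisor $E$ on a model $(Y,B_Y)$ belongs to $\mathcal V$, and its coefficient in $\{B_Y\}$ is $\theta(E)$.

Let $(W,B_W)$ be a log smooth sub-pair, and let $D_1,\dots,D_s$ be the components of $B_W$ containing the center of $E$. Then
\begin{equation}\label{eq:snc}
a_E=a_E\Bigl(W,\sum D_i\Bigr)+\sum a_{D_i}\ord_ED_i.
\end{equation}
The first term on the right is a nonnegative integer. If it vanishes, then the center of $E$ is a component of $\bigcap D_i$, and $\ord_E$ is the monomial valuation with weights $\ord_ED_i$.

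\subsection{The minimal model program}

\begin{lemma}\label{lem:extract}
Every finite subset of $\mathcal V$ appears on a $\qq$-factorial dlt model.
\end{lemma}

\begin{proof}
Take a log resolution $W\to X$ on which the given divisors appear. Write the log pullback as $B_W=B^+-N$, with $B^+$ and $N$ effective and without common components. Then $K_W+B^+\sim_\qq N$, and $N$ is exceptional over $X$. By \cite[Theorem 1.8]{Bir12}, a $(K_W+B^+)$-MMP over $X$ with ample scaling contracts $N$. Its steps are $N$-negative, so it contracts no other divisor.
\end{proof}

\begin{theorem}[{\cite{OAI26a}, \cite[Theorem 1.1]{HJL26}}]\label{thm:gmm}
Let $(Y,D)$ be a projective log canonical pair with $K_Y+D$ pseudo-effective. Then $(Y,D)$ has a minimal model. If $K_Y+D$ is nef, then it is semi-ample.
\end{theorem}

If $(Y,D)$ is moreover $\qq$-factorial and dlt, it follows from \cite[Theorem 1.9]{Bir12} that an MMP with ample scaling terminates. The log canonical divisor is semi-ample on its output.

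\begin{theorem}[{\cite{FG14}}]\label{thm:FG}
Let $(Y,D)$ be a projective log canonical pair with $K_Y+D$ semi-ample and $m(K_Y+D)$ Cartier. Then $\Bir(Y,D)$ acts on $H^0(Y,m(K_Y+D))$ through a finite group.
\end{theorem}

\subsection{Canonical bundle formula}
Let $f\colon Y\to Z$ be a contraction of a log Calabi--Yau pair. The \textit{discriminant} is $B_Z=\sum_P(1-t_P)P$, where $P$ runs through the prime divisors of $Z$ and
\[
t_P=\inf\left\{\frac{a_E}{\ord_Ef^*P}\ \middle|\ E\text{ has center $P$ on $Z$}\right\}.
\]
It depends only on $Z$, the inclusion $\cc(Z)\subset\cc(Y)$ and the function $E\mapsto a_E$. The same formula on higher models of $Z$ defines the discriminant b-divisor.

\begin{lemma}\label{lem:glue}
Let $(Y,B_Y)\to Z$ and $(Y',B_{Y'})\to Z$ be contractions of log Calabi--Yau pairs with the same discriminant. A birational map $Y\dashrightarrow Y'$ over $Z$ which is crepant on the generic fibers is crepant.
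\end{lemma}

\begin{proof}
Let $\omega,\omega'$ be the associated $I$-canonical forms for a common $I$, and set $g=\omega'/\omega$. Then $a'_E-a_E=\frac1I\ord_Eg$. The function $g$ has no zeros or poles on the generic fiber, so $g\in\cc(Z)$. Hence $0=t'_P-t_P=\frac1I\ord_Pg$ for every $P$, and $g$ is constant.
\end{proof}

\subsection{Toric geometry}\label{sec:toric}
Let $X$ be a smooth projective toric variety with toric boundary $\Delta$. Its Cox ring is a polynomial ring graded by ${\rm Pic}(X)$, with one variable for each invariant prime divisor. The characters of the torus are the Laurent monomials of class zero \cite{Cox95}. We call a prime divisor $D$ \textit{rigid} if $h^0(X,D)=1$.

Let $(X,B)$ be a log Calabi--Yau pair of complexity zero. By \cite[Theorem 2, Lemma 2.37]{EF24},
\begin{equation}\label{eq:convex}
B=\sum b_i\,g_i\Delta,\qquad g_i\in\Aut^0(X),\quad b_i>0,\quad\sum b_i=1.
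\end{equation}
We have $g_iD\sim D$ for every divisor $D$. This gives the first two of the following facts.
\begin{enumerate}
\item[(T1)] Every rigid invariant prime divisor has coefficient one in $B$. Thus $|\{B\}|$ is at most the number of non-rigid invariant prime divisors.
\item[(T2)] The coefficients of the components of $B$ in a given linear equivalence class add up to the number of invariant prime divisors in that class.
\item[(T3)] If $X\to Z$ is a contraction, then $(Z,B_Z)$ is a log Calabi--Yau pair of complexity zero. The moduli part is trivial, so the discriminant b-divisor is given by the log pullbacks of $(Z,B_Z)$ \cite[Theorems 6 and 7]{EF24}.
\end{enumerate}

\section{The canonical ring}

In this section we prove that good models exist. By Lemma~\ref{lem:extract},
\begin{equation}\label{eq:val}
R_m=\{g\in\cc(X)\mid\ord_Eg\geq-m\theta(E)\text{ for all }E\in\mathcal V\}.
\end{equation}
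We say that a model $(Y,B_Y)$ \textit{computes} $R(X,B)$ if $R_m=H^0(Y,\lfloor m\{B_Y\}\rfloor)$ for all $m$.

\subsection{Recognizing good models}

\begin{lemma}\label{lem:criterion}
Let $(X,B)$ be a log Calabi--Yau pair with $\{B\}$ $\qq$-Cartier. If \eqref{eq:can} holds, then $(X,B)$ computes $R(X,B)$, and $(X,B+\epsilon\{B\})$ is log canonical for small $\epsilon>0$. Conversely, every good model satisfies \eqref{eq:can}.
\end{lemma}

\begin{proof}
Assume \eqref{eq:can}. If $\ddiv g+m\{B\}\geq0$, then
\[
\ord_Eg\geq-m\ord_E\{B\}\geq-m\theta(E)
\]
for all $E\in\mathcal V$, so $g\in R_m$. Moreover $\ord_E\{B\}=0$ whenever $a_E=0$. Log canonicity for small $\epsilon$ can now be checked on one log resolution.

Conversely, let $(X,B)$ be good and let $E\in\mathcal V$. For divisible $m$, some $g\in R_m$ generates $\oo_X(m\{B\})$ at the generic point of the center of $E$. Then $-m\ord_E\{B\}=\ord_Eg\geq-m\theta(E)$.
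\end{proof}

\begin{lemma}\label{lem:small}
Let $(X,B)$ be a log smooth log Calabi--Yau pair with coefficients in $[0,\frac12)\cup\{1\}$. Then $\ord_E\{B\}=\theta(E)$ for all $E\in\mathcal V$. In particular, $(X,B)$ computes $R(X,B)$, and $\{B_Y\}=\psi^*\{B\}$ for every model $\psi\colon Y\dashrightarrow X$.
\end{lemma}

Here $\psi^*$ is taken on the domain of $\psi$, whose complement has codimension at least two.

\begin{proof}
If the center of $E$ is not contained in $\{B\}$, then $a_E$ is an integer by \eqref{eq:snc}, and both sides vanish. Otherwise, note that every component of $\{B\}$ has log discrepancy greater than $\frac12$. By \eqref{eq:snc}, exactly one such component $D$ contains the center, $\ord_ED=1$, and $a_E=a_D$. Both sides are then equal to the coefficient of $D$.
\end{proof}

\subsection{Existence of good models}

\begin{proposition}\label{prop:stable}
Every log Calabi--Yau pair has a $\qq$-factorial dlt model which computes its canonical ring.
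\end{proposition}

\begin{proof}
Let $(W,B_W)$ be the log pullback to a log resolution. For $E\in\mathcal V$, let $\eta$ be the generic point of its center on $W$, and let $D_1,\dots,D_s$ be the components of $B_W$ through $\eta$. By \eqref{eq:snc}, no $D_i$ has log discrepancy greater than one. Thus every prime divisor of $W$ through $\eta$ belongs to $\mathcal V$.

Let $\mathcal V'\subset\mathcal V$ consist of those $E$ for which some $a_{D_i}$ is positive. For $E\in\mathcal V'$, the integer term in \eqref{eq:snc} vanishes. So $\eta$ is the generic point of a stratum, and $E$ is monomial with weights $u_i$ satisfying
\[
a_E=\sum a_{D_i}u_i\leq1.
\]
There are finitely many choices for $\eta$ and for the weights $u_i$ with $a_{D_i}>0$. Divide $\mathcal V'$ into finitely many groups according to these choices. Within a group, $\theta(E)$ is constant and $E$ is determined by the remaining weights. Order each group by comparing weights coordinatewise. By Dickson's lemma, each group has finitely many minimal elements.

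By Lemma~\ref{lem:extract}, there is a $\qq$-factorial dlt model $(Y,B_Y)$ over $X$ which contains all these minimal elements and all prime divisors of $W$ that belong to $\mathcal V$. Let $g\in H^0(Y,\lfloor m\{B_Y\}\rfloor)$ and $E\in\mathcal V$. We must show that $\ord_Eg\geq-m\theta(E)$.

Every prime divisor through $\eta$ appears on $Y$. So near $\eta$, the function $g$ has poles only along those $D_i$ with $a_{D_i}>0$. If $E\notin\mathcal V'$, then $g$ is regular at $\eta$ and we are done. If $E\in\mathcal V'$, choose a minimal element $E'\leq E$ of its group, and write
\[
g=h\prod_{a_{D_i}>0}x_i^{-e_i},\qquad h\in\oo_{W,\eta},
\]
where $x_i$ is a local equation of $D_i$. The product has the same order along $E$ and $E'$. A monomial valuation of the regular function $h$ is nondecreasing in the weights. Therefore
\[
\ord_Eg\geq\ord_{E'}g\geq-m\theta(E')=-m\theta(E).\qedhere
\]
\end{proof}

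\begin{proposition}\label{prop:good}
Every log Calabi--Yau pair has a good model.
\end{proposition}

\begin{proof}
Let $(Y_0,B_0)$ be given by Proposition~\ref{prop:stable}. The divisor $\{B_0\}$ contains no log canonical center of this dlt pair, so $(Y_0,B_0+\epsilon\{B_0\})$ is dlt for small rational $\epsilon>0$. Its log canonical divisor is $\qq$-linearly equivalent to $\epsilon\{B_0\}\geq0$. By Theorem~\ref{thm:gmm}, there is a $\{B_0\}$-MMP $Y_0\dashrightarrow Y$ after which the transform of $\{B_0\}$ is semi-ample. The pushforward $(Y,B_Y)$ is a model, and that transform is $\{B_Y\}$. Steps of a $\{B_0\}$-MMP preserve the section ring of $\{B_0\}$, so $(Y,B_Y)$ is good.
\end{proof}

\section{Canonical fibrations and canonical models}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
Good models exist by Proposition~\ref{prop:good}, and the section ring of a semi-ample divisor is finitely generated. Let $f\colon Y\to Z$ be the canonical fibration of a good model. Since $1\in R_m$ for all $m$, the field $\cc(Z)$ is generated by the spaces $R_m$. For divisible $m$, the section $1\in R_m$ descends to $Z$. Hence
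\[
\{B_Y\}=f^*\Theta
\]
for an effective ample $\qq$-divisor $\Theta$. The variety $Z$, the divisor $\Theta$ and the inclusion $\cc(Z)\subset\cc(X)$ are determined by the subspaces $R_m\subset\cc(X)$.

We prove (1). The divisor $\{B_Y\}$ is vertical, so $B_F$ is reduced. If $\{B_{Y'}\}$ is vertical for a contraction $Y'\to Z'$, then every element of $R_m$ is regular on the generic fiber, and so lies in $\cc(Z')$.

We prove (2). By \eqref{eq:val}, a crepant birational map identifies the spaces $R_m$ of the two pairs. It therefore induces an isomorphism $Z\cong Z'$ compatible with the fibrations and with the divisors $\Theta$. As it preserves log discrepancies, it preserves the discriminant and is crepant on the generic fibers. The converse is Lemma~\ref{lem:glue}.

We prove (3). By the above, each $\phi\in\Bir(Y,B_Y)$ covers an automorphism of $Z$ fixing $\Theta$. The two pullbacks of $\{B_Y\}$ to a resolution of $\phi$ thus agree, so $\phi$ is crepant for $(Y,B_Y+\epsilon\{B_Y\})$. This pair is log canonical for small $\epsilon>0$ by Lemma~\ref{lem:criterion}. Its log canonical divisor is semi-ample and defines $f$. By Theorem~\ref{thm:FG}, the image of $\Bir(Y,B_Y)$ in $\Aut(Z)$ is finite.

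The kernel is contained in $\Bir(F,B_F)$. Conversely, let $\phi\in\Bir(F,B_F)$. Then $\phi^*\omega=g\omega$ for some $g\in\cc(Z)$, and $g$ is the scalar by which $\phi$ acts on the pluricanonical form of $(F,B_F)$. The algebraic closure of $\cc(Z)$ is isomorphic to $\cc$, so Theorem~\ref{thm:FG} applies to the geometric generic fiber. It shows that $g$ is a root of unity. Thus $g$ is constant and $\phi$ is crepant on $Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
We have $\kappa(X,B)=\dim Z$, so the first assertion follows from Theorem~\ref{thm:fibration}(1). By \cite{OAI26b}, log Calabi--Yau pairs of fixed dimension with coefficients in a fixed finite set have bounded index. If the index of $(X,B)$ exceeds the bound for the set $\{0,1\}$, then $\dim Z>0$. The group $\Bir(X,B)$ acts on $\cc(Z)$ through a finite quotient, so it has a nonconstant invariant.
\end{proof}

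\begin{proof}[Proof of Theorem~\ref{thm:gentype}]
By Lemma~\ref{lem:criterion}, canonical models are exactly the good models whose canonical fibration is an isomorphism. For a class of general type, $f\colon Y\to Z$ is birational. Then $B_Z=f_*B_Y$ and $\{B_Z\}=\Theta$, so $(Z,B_Z)$ is a canonical model, of volume $v=\Theta^n$. By Theorem~\ref{thm:fibration}, crepant birational maps between canonical models are isomorphisms, and $G=\Bir(Z,B_Z)=\Aut(Z,B_Z)$ is finite.

For (1) we use the quotient argument of \cite{HMX13}. Let $\mu\colon W\to Z$ be a $G$-equivariant log resolution, and let $D$ be the reduced divisor supported on the exceptional locus and the strict transform of $B_Z$. The pair $(Z,B_Z+\epsilon\Theta)$ is log canonical, so $K_W+D$ is big. Its pushforward is $\qq$-linearly equivalent to $\lceil B_Z\rceil-B_Z\leq I\Theta$. Hence $\vol(K_W+D)\leq I^nv$. The divisor $K_W+D$ is the pullback of the log canonical divisor of a log canonical pair on $W/G$, whose coefficients are $1$ or of the form $1-\frac1r$. By \cite[Theorem 1.3]{HMX14}, the positive volumes of such pairs are bounded below by some $\delta_n>0$. Therefore $|G|\delta_n\leq I^nv$.

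For (2), the divisor $N=I\Theta$ is effective, integral and ample, has volume $I^nv$, and contains no log canonical center. By \cite[Corollary 1.8]{Bir23}, log Calabi--Yau pairs of fixed dimension, with coefficients in a fixed finite set and with such a divisor of fixed volume, form a bounded family.
\end{proof}

\section{Pairs of complexity zero}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
The variety $X$ is toric. Let $D$ be a component of $\{B\}$. Any component of the base locus of $|D|$ is invariant under $\Aut^0(X)$, so it is a stratum of every toric boundary on $X$. It is then a log canonical center of $(X,B)$ by \cite[Theorem 4(3)]{EF24}. As $(X,B)$ is log smooth, no such center lies in $D$. Thus $|D|$ is free, and $(X,B)$ is good by Lemma~\ref{lem:small}.

Let $f\colon X\to Z$ be the canonical fibration. By (T3), the pair $(Z,B_Z)$ is log Calabi--Yau of complexity zero. Let $\Delta_1$ be one of the toric boundaries in \eqref{eq:convex}, so that $\lfloor B\rfloor\leq\Delta_1\leq\lceil B\rceil$. Since $\{B\}$ is vertical, $B$ and $\Delta_1$ agree on the generic fiber. The contraction $f$ is toric for the torus of $\Delta_1$, and the induced surjection of tori splits. Hence $(F,B_F)$ is crepant birational to $(\pp^1,0+\infty)^{n-\dim Z}$ over $\cc(Z)$. The product in the statement has discriminant $B_Z$ over $Z$, so it is a model of $(X,B)$ by Lemma~\ref{lem:glue}.

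It follows that pairs with isomorphic bases are crepant birational. The converse is Theorem~\ref{thm:fibration}(2), whose proof only requires good models to be given.
\end{proof}

\begin{remark}\label{rmk:general}
Suppose that in \eqref{eq:convex} the $g_i$ are general and all $b_i<\frac12$. Take an $\Aut^0(X)$-equivariant resolution of the base ideals of the systems $|D|$, for $D$ a component of $\Delta$. Its exceptional divisors are toric for every $g_i\Delta$, so they have coefficient one in the log pullback of $B$. By the description of $\Aut^0(X)$ in \cite{Cox95}, the tuples $(gD)_D$ are dense in $\prod_D|D|$. Bertini's theorem now shows that the log pullback satisfies the hypotheses of Theorem~\ref{thm:torelli}.
\end{remark}

\section{Generalized Bott towers}

In this section we prove Theorem~\ref{thm:towers}. All toric varieties are smooth and projective. We write $X\preceq X'$ if every log Calabi--Yau pair of complexity zero on $X$ has a model of complexity zero on $X'$.

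\begin{definition}\label{def:tower}
Given a type $\tau$ and $d\geq1$, let $Y_0=\prod_i\pp^{a_i}$, with hyperplane classes $\ell_i$, and let $H_0=\sum\ell_i$. For $1\leq j\leq l$, let
\[
Y_j=\pp_{Y_{j-1}}\bigl(\oo^{\oplus r_j}\oplus\oo(dH_{j-1})\bigr),\qquad H_j=H_{j-1}+h_j,
\]
where $h_j$ is the class of the tautological quotient and pullbacks are omitted. We set $Y_{\tau,d}=Y_l$.
\end{definition}

The classes $\ell_i$ and $h_j$ are free and form a basis of the Picard group, and $H_j$ is ample on $Y_j$. The Cox variables are $x_{i,0},\dots,x_{i,a_i}$ of class $\ell_i$, then $z_{j,1},\dots,z_{j,r_j}$ of class $h_j$, and $w_j$ of class $h_j-dH_{j-1}$. The rigid invariant divisors are the $S_j=\{w_j=0\}$. The tower $Y_{\tau,d}$ is $(\tau,d)$-twisted.

\subsection{Transferring boundaries}
The following lemma compares the Demazure roots \cite{Dem70} of two toric varieties.

\begin{lemma}\label{lem:transfer}
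Let $X$ and $X'$ be compactifications of the same torus. Suppose there is an injection $D\mapsto D'$ from the non-rigid invariant prime divisors of $X$ to the invariant prime divisors of $X'$, such that $H^0(X,D)\subset H^0(X',D')$ as spaces of rational functions. Then $X\preceq X'$.
\end{lemma}

\begin{proof}
Let $B$ be as in \eqref{eq:convex}. For each non-rigid $D$, write $g_iD=D+\ddiv f_{i,D}$ with $f_{i,D}\in H^0(X,D)$. Then $B=\Delta+\sum_{i,D}b_i\ddiv f_{i,D}$. The toric pairs $(X,\Delta)$ and $(X',\Delta')$ are crepant, so the crepant transform of $B$ on $X'$ is
\[
B'=\Bigl(\Delta'-\sum_DD'\Bigr)+\sum_{i,D}b_i\bigl(D'+\ddiv f_{i,D}\bigr).
\]
Each $D'+\ddiv f_{i,D}$ is a nonzero effective integral divisor. Hence $B'$ is effective and $|B'|\geq|\Delta'|$. So $(X',B')$ is a model with $c(X',B')\leq0$, and equality holds by \cite{BMSZ18}.
\end{proof}

\begin{proposition}\label{prop:normal}
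Let $X$ be a toric $n$-fold. There is a type $\tau=(a_1,\dots,a_k;r_1,\dots,r_l)$ such that $X\preceq Y_{\tau,d}$ for all large $d$, and such that $X$ has at most $n+k$ non-rigid invariant prime divisors.
\end{proposition}

\begin{proof}
Measure degrees by a fixed ample divisor. Call the class of a Cox variable \textit{composite} if it is also the class of a product of at least two variables, and \textit{basic} otherwise. List the composite classes $e_1,\dots,e_l$ in order of nondecreasing degree, and let $r_j$ be the number of variables of class $e_j$. Mark one variable in each basic class. By induction on the degree, $e_j$ is the class of a monomial $\mu_j$ in the marked variables.

The following characters form a basis of the character lattice:
\begin{itemize}
\item a basis $t_1,\dots,t_c$ of the characters which involve only marked variables,
\item the ratios $u$ of each unmarked variable of basic class to the marked variable of its class,
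\item the ratios $y_{j,1},\dots,y_{j,r_j}$ of the variables of class $e_j$ to $\mu_j$.
\end{itemize}
Let $M_j$ be the lattice generated by the $t$'s, the $u$'s and the $y_{i,s}$ with $i\leq j$. In a product of class $e_j$ with at least two factors, every factor has smaller degree than $e_j$. So the divisor $D$ of the variable $\mu_jy_{j,s}$ satisfies
\begin{equation}\label{eq:sections}
H^0(X,D)=y_{j,s}^{-1}\bigl(\langle y_{j,1},\dots,y_{j,r_j}\rangle+V_j\bigr),
\end{equation}
where $V_j$ is spanned by finitely many characters in $M_{j-1}$. Let $e\geq1$ bound the absolute values of the exponents of all these characters in our basis. Fix $d\geq2ne$.

Let $Y_0$ be the product of one $\pp^a$ for each basic class with $a+1\geq2$ variables and one $\pp^1$ for each $t_i$, with the $u$'s and $t$'s as affine coordinates. If this product is a point, then $V_1$ consists of constants. In that case we begin instead with $\pp^{r_1}$, with affine coordinates $y_{1,s}$, and renumber the remaining classes. This defines $\tau$. A variable which is alone in a basic class defines a rigid divisor, and the number of other variables is at most $n+k$.

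We now identify $M_j$ with the character lattice of $Y_j$, by induction on $j$. We do so in such a way that every basis character $\chi\in M_j$ has divisor $P_\chi-Q_\chi$, with $P_\chi$ and $Q_\chi$ invariant members of $|H_j|$. This holds for $j=0$. Suppose it holds for $j-1$. There is an invariant divisor $G_j\in|dH_{j-1}|$ with
\[
G_j\geq e\sum_{\chi}(P_\chi+Q_\chi),
\]
where the sum is over the basis of $M_{j-1}$. Then $V_j\subset H^0(Y_{j-1},G_j)$. Let $m_j$ be the monomial defining $G_j$, and set $y_{j,s}=z_{j,s}/(w_jm_j)$. The inductive property persists, because $H_j-h_j$ and $H_j-H_{j-1}$ are effective.

Under this identification, the space of sections of the divisor $\{z_{j,s}=0\}$ is
\[
y_{j,s}^{-1}\bigl(\langle y_{j,1},\dots,y_{j,r_j}\rangle+H^0(Y_{j-1},G_j)\bigr),
\]
which contains \eqref{eq:sections}. The remaining non-rigid divisors of $X$ have the same sections as the corresponding coordinate hyperplanes of $Y_0$. Now apply Lemma~\ref{lem:transfer}.
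\end{proof}

\begin{proposition}\label{prop:twisted}
If $X$ is $(\tau,d)$-twisted and $d\geq2$, then $Y_{\tau,d}\preceq X$.
\end{proposition}

\begin{proof}
Send $x_{i,s}$ and $z_{j,s}$ to the variables of $L_{i,s}$ and $D_{j,s}$. Send $w_j$ to a monomial in the $j$-th effective class of Definition~\ref{def:twisted}. This defines a graded homomorphism $\phi$ of Cox rings, and hence a homomorphism of character lattices.

Let $m_j=(x_{1,0}\cdots x_{k,0}\,z_{1,1}\cdots z_{j-1,1})^d$. Consider the images under $\phi$ of the $n$ characters
\[
x_{i,s}/x_{i,0}\quad(s\geq1),\qquad z_{j,s}/(w_jm_j).
\]
Since $d\geq2$, every variable in $\phi(w_jm_j)$ has smaller degree than $D_{j,s}$. Sort the $n$ divisors $L_{i,s}$ $(s\geq1)$ and $D_{j,s}$ by degree. The matrix of orders of our characters along these divisors is then triangular, with ones on the diagonal. So the images form a basis, and $\phi$ identifies the two tori. The inclusions required by Lemma~\ref{lem:transfer} hold because $\phi$ is a graded homomorphism of polynomial rings.
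\end{proof}

\subsection{Rigidity of the type}
We now show that every type is needed. The following pairs generalize those of \cite[Example 7.4]{EF24}.

\begin{definition}
Fix $q\geq3$. Choose $q(a_i+1)$ general members of each $|\ell_i|$ and $qr_j$ general members of each $|h_j|$, and let $T$ be their sum. We call $\bigl(Y_{\tau,d},\sum S_j+\frac1qT\bigr)$ a \textit{test pair}.
\end{definition}

A test pair $(Y,B)$ is log smooth by Bertini's theorem. It is log Calabi--Yau of index $q$ and complexity zero, and $|\{B\}|=n+k$. Lemma~\ref{lem:small} applies to it.

\begin{lemma}\label{lem:product}
If $l=0$, then every model of a test pair $(Y,B)$ is isomorphic to it.
\end{lemma}

\begin{proof}
The pair is klt. For $E\in\mathcal V$, Lemma~\ref{lem:small} gives $a_E(Y,0)=a_E+\theta(E)=1$, so $E$ is a divisor on $Y$. The map from $Y$ to any model is therefore a birational contraction, and so it is defined by the complete linear system of a big divisor. Every big divisor on a product of projective spaces is very ample.
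\end{proof}

\begin{lemma}\label{lem:type}
Let $d>n+1$. If a test pair $(Y,B)$ on $Y=Y_{\tau,d}$ has a model $(Y',B')$ of complexity zero on $Y'=Y_{\tau',d'}$, then $\tau'=\tau$.
\end{lemma}

\begin{proof}
We use induction on $l$. If $l=0$, then $Y'\cong Y$ by Lemma~\ref{lem:product}. So $Y'$ has no rigid divisor, and hence $l'=0$ and $\tau'=\tau$.

Let $l\geq1$. Write $\pi\colon Y\to Y_{l-1}$ for the last projection, $r=r_l$, and $\psi\colon Y'\dashrightarrow Y$ for the crepant map. If $l'\geq1$, let $C'$ be a general line in a general fiber $\pp^{r'}$ of the last projection $\pi'$ of $Y'$. If $l'=0$, let $C'$ be a general line in the direction of any one factor. In either case $C'$ avoids the indeterminacy locus of $\psi$. Put $C=\psi(C')$. By Lemma~\ref{lem:small},
\[
\{B\}\cdot C=\{B'\}\cdot C'\leq-K_{Y'}\cdot C'\leq n+1.
\]
The curve $C$ passes through a general point of $Y$. If $\pi$ did not contract it, we would have
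\[
\{B\}\cdot C\geq h_l\cdot C=S_l\cdot C+dH_{l-1}\cdot C\geq d>n+1.
\]
So $\pi$ contracts $C$. If $l'=0$, this makes $\pi\circ\psi$ constant, which is impossible.

Thus $l'\geq1$, and $\psi$ maps general fibers of $\pi'$ into fibers of $\pi$. In particular $r'\leq r$. By (T1), the divisor $S'_{l'}$ has coefficient one in $B'$, so
\[
r\leq r\,h_l\cdot C=\{B\}\cdot C=\{B'\}\cdot C'\leq(r'+1)-1=r'.
\]
Hence $r=r'$. The function fields of the two bases are nested, have the same transcendence degree, and are algebraically closed in $\cc(Y)$. They are therefore equal.

By (T3), the two discriminants define crepant birational pairs of complexity zero on the bases. The vertical part of $B$ is the pullback of the boundary of a test pair on $Y_{l-1}$. The discriminant of $\pi$ is at least this boundary. Both are anticanonical, so they are equal. By induction, the bases have the same type.
\end{proof}

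\begin{proposition}\label{prop:converse}
Let $d>n+1$. If a test pair $(Y,B)$ on $Y=Y_{\tau,d}$ has a model $(X,B_X)$ of complexity zero on a toric variety $X$, then $X$ is $(\tau,d)$-twisted.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:type}, the type which Proposition~\ref{prop:normal} assigns to $X$ is $\tau$. Hence $|\{B_X\}|\leq n+k$ by (T1).

Let $\psi\colon X\dashrightarrow Y$ be the crepant map. By Lemma~\ref{lem:small}, we have $\{B_X\}=\frac1q\sum_D\psi^*D$, where $D$ runs through the $q(n+k)$ components of $T$. Each $\psi^*D$ is an effective integral divisor. It is nonzero, because $D$ moves in a free linear system. The bound on $|\{B_X\}|$ now forces every $\psi^*D$ to be prime.

The members of $|\ell_i|$ thus contribute total coefficient $a_i+1$ to components of $B_X$ in the class $\psi^*\ell_i$. Likewise, the members of $|h_j|$ contribute $r_j$ in the class $\psi^*h_j$. By (T2), we can choose pairwise distinct invariant prime divisors on $X$, with $a_i+1$ of class $\psi^*\ell_i$ and $r_j$ of class $\psi^*h_j$. Finally, $\psi^*(h_j-dH_{j-1})$ is the class of the effective divisor $\psi^*S_j$.
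\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
Clearly (1) implies (2). A $(\tau,d+1)$-twisted variety is $(\tau,d)$-twisted, so (2) implies (3) by Proposition~\ref{prop:converse}. Assume (3). By Theorem~\ref{thm:EF} and Proposition~\ref{prop:normal}, a pair of birational complexity zero has a model of complexity zero on some $Y_{\tau,d}$ with $d\geq2$. Proposition~\ref{prop:twisted} then gives (1).

By Lemma~\ref{lem:product}, such a set $\mathcal S$ contains the products of projective spaces, and these verify (3) for the types with $l=0$. If $l\geq1$, then a given variety is $(\tau,d)$-twisted for only finitely many $d$, because effective classes have nonnegative degree. So $\mathcal S$ has infinitely many $(\tau,d)$-twisted members for each $d$. Condition (3) therefore survives the removal of any member which is not a product of projective spaces. For $n\geq2$ there is a type with $l\geq1$, so $\mathcal S$ is infinite and has such a member.
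\end{proof}

\section{Examples and questions}

\begin{example}\label{ex:fano}
General complements are canonical models. Let $(X,S)$ be log canonical, with $S$ reduced and $-(K_X+S)$ ample of Cartier index $c$. Choose $m>\max\{2,c\}$ with $-m(K_X+S)$ very ample. Let $D$ be a general member of this system, and set $B=S+\frac1mD$. The pair $(X,S+D)$ is log canonical. If $E\in\mathcal V$ has center in $D$, then
\[
1\geq a_E=a_E(X,S+D)+\bigl(1-\tfrac1m\bigr)\ord_ED.
\]
The first term on the right is a nonnegative multiple of $\frac1c$. It follows that $\ord_ED=1$ and $a_E=1-\frac1m$. Thus \eqref{eq:can} holds. Two pairs of this kind are crepant birational only if they are isomorphic.
\end{example}

\begin{example}\label{ex:quartic}
A log smooth pair need not compute its canonical ring. Consider $(\pp^2,L+\frac12Q)$, where $L$ is a line and $Q$ is a quartic transverse to it. The fractional part is ample of volume $4$. Over each point of $L\cap Q$, extract the monomial divisor $E$ with $\ord_EQ=2$ and $\ord_EL=1$. It has $a_E=1$ and $E^2=-\frac12$. The strict transform $\widetilde Q$ lies in the smooth locus and is disjoint from the strict transform of $L$.

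If $Q$ is smooth, the new model satisfies \eqref{eq:can} and $\widetilde Q^2=8$. So the class is of general type, with volume $2$. If $Q$ consists of four general lines, blow up its six nodes as well. The lines become disjoint curves of self-intersection $-4$, so $\kappa=0$. This second pair has complexity zero, which shows that the coefficient $\frac12$ must be excluded in Theorem~\ref{thm:torelli}.
\end{example}

\begin{example}\label{ex:hesse}
Give coefficient $\frac14$ to the twelve lines of the four triangles in the Hesse pencil. This defines a log Calabi--Yau pair of complexity zero on $\pp^2$. Blowing up the nine base points gives a log smooth model whose boundary is one quarter of the sum of the four singular fibers. By Lemma~\ref{lem:small}, the canonical fibration is the Hesse elliptic fibration.
\end{example}

\begin{example}
The volume explains the unboundedness found in \cite[Example 7.4]{EF24}. The pairs considered there are the test pairs of type $(n-1;1)$. They are canonical models, of volume $(h_1+n\ell_1)^n\geq d^{n-1}$. Every model $(Y,B_Y)$ of a pair $(X,B)$ satisfies $\vol(X,B)\leq\vol(-K_Y)$. So a given variety carries models of these pairs for only finitely many $d$, even if models of positive complexity are allowed.
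\end{example}

Theorem~\ref{thm:towers} shows that each index $q\geq3$ already requires as many towers as all indices together, whereas index one requires only $\pp^n$. Example~\ref{ex:quartic} shows that index two behaves differently.

\begin{question}
Which sets of generalized Bott towers account for all log Calabi--Yau pairs of birational complexity zero and index two?
\end{question}

\begin{question}
Which pairs with reduced boundary occur as the generic fiber of the canonical fibration of a pair of complexity zero?
\end{question}

\end{document}
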